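\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\rk}{\mathrm{rk}}

\title{Explicit constructions for hypergraph Ramsey numbers at the probabilistic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked for an explicit colouring that matches his probabilistic lower bound for diagonal Ramsey numbers. We solve the partite form of this problem in every uniformity $r\geq 4$. In deterministic polynomial time we two-colour the $r$-subsets of an $N$-set so that every monochromatic balanced complete $r$-partite hypergraph has parts of size
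\[
O\big((\log N)^{1/(r-1)}\big).
\]
This is optimal up to the implied constant. For the classical Ramsey number of triples, the construction gives the explicit bound
\[
R_3(s)\geq 2^{cs^2/\log s},
\]
while the best bound known by any method has the form $2^{cs^2}$. The problem for graphs remains open.
\end{abstract}

\section{Introduction}

Ramsey's theorem says that every colouring of a large complete graph or hypergraph has a large monochromatic piece. The colourings with the smallest known monochromatic pieces are usually random. The search for deterministic colourings of the same quality has connected the subject with finite geometry, coding theory and the theory of randomness extractors. Recent progress in Ramsey theory is surveyed by Morris \cite{Morris}.

Fix $r\geq2$. The \textit{Ramsey number} $R_r(s)$ is the least $N$ such that every two-colouring of the $r$-subsets of an $N$-set has a monochromatic set of size $s$. The \textit{partite Ramsey number} $B_r(s)$ is the least $N$ such that every such colouring has $r$ disjoint sets of size $s$ whose $s^r$ transversals all receive the same colour. The classical bounds are as follows.

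\begin{Theorem}[Erd\H{o}s \cite{Erdos47,Erdos64}, Erd\H{o}s--Hajnal--Rado \cite{EHR}]\label{thm:classical}
For every $r\geq2$ there are $c,C>0$ such that, for all large $s$,
\[
R_r(s)\geq 2^{cs^{r-1}}\qquad\text{and}\qquad 2^{cs^{r-1}}\leq B_r(s)\leq 2^{Cs^{r-1}}.
\]
\end{Theorem}

Both lower bounds come from a uniformly random colouring. For $R_2$ and $R_3$, nothing better is known apart from the value of $c$.

In this paper a family of colourings is \textit{explicit} if a deterministic algorithm, given $s$, writes down the colouring on $N$ vertices in time $N^{O(1)}$. It is \textit{strongly explicit} if a single colour can be computed in time $(\log N)^{O(1)}$. Logarithms are to base $2$, and implied constants may depend on $r$. The standard derandomization of Theorem \ref{thm:classical} inspects all candidate monochromatic sets. It takes time $N^{\Theta(s)}$, so it is not explicit.

\medskip

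Erd\H{o}s offered a prize for a constructive proof of $R_2(s)\geq 2^{cs}$, see \cite{CG}. The algebraic construction of Frankl and Wilson \cite{FW} gives $R_2(s)\geq s^{\Omega(\log s/\log\log s)}$. Ihringer and Mattheus \cite{IM} recently improved its constant, as well as the off-diagonal bound of Alon and Pudl\'ak \cite{AP}. Verbeken \cite{Verbeken} then improved the off-diagonal bound further. The strongest diagonal result comes from two-source extractors.

\begin{Theorem}[Li \cite{Li}]\label{thm:Li}
There are $\varepsilon>0$ and strongly explicit colourings showing that $R_2(s)$ and $B_2(s)$ are at least $2^{s^\varepsilon}$ for all large $s$.
\end{Theorem}

Ignoring $r-2$ of the vertices gives a bound of the same shape for $B_r(s)$. We know of no earlier explicit bound for $B_r(s)$ that is even exponential in $s$, for any fixed $r$. For $R_3(s)$, the best we can obtain from standard tools is $2^{cs^{3/2}}$, see Remark \ref{rem:list}.

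Our main result attains the probabilistic bound.

\begin{Theorem}\label{thm:main}
For every $r\geq4$ there are $c>0$ and explicit colourings showing that, for all large $s$,
\[
B_r(s)\geq 2^{cs^{r-1}}.
\]
For $r=3$, colourings with this property can be constructed deterministically in time $N^{O(\log\log N)}$.
\end{Theorem}

By Theorem \ref{thm:classical}, the bound is best possible up to the value of $c$. For cliques of triples, polynomial running time costs one logarithm.

\begin{Theorem}\label{thm:triples}
There are $c>0$ and explicit colourings showing that, for all large $s$,
\[
R_3(s)\geq 2^{cs^2/\log s}.
\]
\end{Theorem}

These results concern hypergraphs only, and they do not improve Theorem \ref{thm:Li} for graphs. Our colourings use three tables found by a deterministic search, so they are neither strongly explicit nor direct in the sense of \cite{IM}.

\medskip

Here is the idea. Think of vertices as strings of $n=\log N$ bits. In time $N^{O(1)}$ we can afford to derandomize the random colouring on strings of $O(n/s)$ bits. We therefore use one vertex $x$ of each $r$-tuple as a key that compresses the other vertices by a factor of order $s$, and we colour the resulting $(r-1)$-tuple optimally. The numbers fit: an optimal colouring of $(r-1)$-tuples handles strings of order $s^{r-2}$ bits, which allows $n$ of order $s^{r-1}$. We need every set of $s$ keys to contain one that leaves $\Omega(s)$ distinct strings in each of the other parts. To achieve this, we replace each vertex by many short projections and compress each projection with a small table. A single good projection is enough.

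Several ingredients have precedents. Combining one source with each of two others and feeding the results to an optimal object found by search is the design of the three-source extractor of Barak, Kindler, Shaltiel, Sudakov and Wigderson \cite{BKSSW}, which handles parts of size $N^\delta$. A random colouring of triples of the same shape was used by Conlon, Fox and Sudakov \cite{CFS}. Our projections form a subspace design of Guruswami and Kopparty \cite{GK}. Our vertex set is subspace-evasive, a notion that goes back to Pudl\'ak and R\"odl \cite{PR}, see also \cite{DL}. Brakensiek et al.\ \cite{BCCGGPZ} recently constructed evasive sets from subspace designs. Proposition \ref{prop:evasive} is a statement of that kind, which we use only as a tool. We prove it in full because we need both a linear bound and control of the running time.

\section{The construction}\label{sec:construction}

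Fix $r\geq3$ and define the constants
\[
\gamma=1000r,\quad C_0=12\gamma,\quad M=10C_0,\quad g=C_0^{2M}(2M)!,\quad C_1=2gC_0.
\]
Let $k$ be a sufficiently large integer, and let $p$ be the least prime with $p\geq k^r$. Put
\[
K=2rC_1k,\qquad \sigma=C_0K,\qquad \mu=\sigma\log p,\qquad
w=\Big\lfloor\frac{\mu}{2\gamma}\Big\rfloor,\qquad
b=\Big\lceil\frac{4\mu}{k}\Big\rceil,
\]
\[
D=\Big\lfloor\frac{k^{r-2}}{r\gamma b}\Big\rfloor,\qquad L=\gamma D,\qquad \nu=Lb.
\]
Thus $K,\sigma=\Theta(k)$, $\mu=\Theta(k\log k)$ and $b=\Theta(\log k)$. Moreover,
\begin{equation}\label{eq:par}
\nu\leq k^{r-2}/r,\qquad D\mu=\Theta(k^{r-1}),\qquad L\leq D\sigma\leq p.
\end{equation}

Let $V$ be the space of polynomials in $\Ff_p[z]$ of degree less than $D\sigma$, and let $\Sigma$ be the space of those of degree less than $\sigma$. Then $|V|=2^{D\mu}$ and $|\Sigma|=2^\mu$. Regard $[L]=\{1,\dots,L\}$ as a subset of $\Ff_p$. For $a\in[L]$, define the linear map
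\[
\pi_a:V\to\Sigma,\qquad \pi_a(x)=x \bmod (z-a)^\sigma .
\]
For a set $S$ of vectors, $\rk(S)$ denotes the dimension of its linear span. A \textit{box of side $m$} is a Cartesian product of sets of size $m$.

\begin{Proposition}\label{prop:tables}
In deterministic time $2^{O(k^{r-1}+k^2\log k)}$ one can find maps
\[
\psi:\Sigma\to\{0,1\}^w,\qquad F:\Sigma\times\Sigma\to\{0,1\}^b,\qquad G:(\{0,1\}^\nu)^{r-1}\to\{0,1\}
\]
with the following properties.
\begin{enumerate}
\item[(i)] If $1\leq u\leq K$, and $S\subseteq\Sigma$ satisfies $|S|=C_0u$ and $\rk(S)\leq u$, then $\psi$ is not constant on $S$.
\item[(ii)] For every $Y\subseteq\Sigma$ with $|Y|=2k$, fewer than $k$ elements $\xi\in\Sigma$ satisfy $|F(\xi,Y)|\leq k$.
\item[(iii)] The map $G$ is not constant on any box of side $k$.
\end{enumerate}
\end{Proposition}

We prove this in Section \ref{sec:tables}. Partition $V\setminus\{0\}$ according to the value of $(\psi(\pi_a(x)))_{a\in[L]}$, and let $P$ be a largest class. There are at most $2^{Lw}\leq2^{D\mu/2}$ classes. Hence, by \eqref{eq:par},
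\begin{equation}\label{eq:size}
\log|P|=\Theta(k^{r-1}).
\end{equation}

\begin{Definition}
For $x,y\in P$, put
\[
\kappa(x,y)=\big(F(\pi_a(x),\pi_a(y))\big)_{a\in[L]}\in\{0,1\}^\nu .
\]
Define $\chi:P^r\to\{0,1\}$ by
\[
\chi(x_1,\dots,x_r)=G\big(\kappa(x_1,x_2),\dots,\kappa(x_1,x_r)\big).
\]
Order $P$ lexicographically, and give the set $\{x_1<\dots<x_r\}$ the colour $\chi(x_1,\dots,x_r)$.
\end{Definition}

We can find $P$ by running through $V$. So the whole colouring can be written down in time
\begin{equation}\label{eq:time}
2^{O(k^{r-1}+k^2\log k)}.
\end{equation}
Sections \ref{sec:vertex} and \ref{sec:boxes} show that $\chi$ is not constant on any box of side $K$ (Theorem \ref{thm:box}). We first deduce our two theorems from this.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the largest $k$ with $rK\leq s$, so $k=\Theta(s)$. Let $S_1,\dots,S_r\subseteq P$ be disjoint sets of size $s$. Scan $P$ in increasing order until $K$ elements of one of these sets have been seen. Call these elements $A_1$, discard the set that they came from, and restart the count at the next vertex. In each round, every remaining set loses fewer than $K$ elements. We therefore obtain sets $A_1<\dots<A_r$ of size $K$, taken from distinct $S_i$. By Theorem \ref{thm:box}, their transversals receive both colours.

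Thus $B_r(s)>N:=|P|$, and $\log N=\Theta(s^{r-1})$ by \eqref{eq:size}. The time \eqref{eq:time} is $N^{O(1)}$ for $r\geq4$, and it is $N^{O(\log\log N)}$ for $r=3$.
\end{proof}

For Theorem \ref{thm:triples} we enlarge the vertex set until the running time becomes polynomial. The next lemma combines Abbott's lexicographic product \cite{Abbott} with the comparison of first differences from the stepping-up lemma of Erd\H{o}s and Hajnal, see \cite[Section 4.7]{GRS}.

\begin{Lemma}\label{lem:product}
Suppose that the triples of an ordered set $X$ are coloured red and blue with no monochromatic set of size $m\geq3$. Order $X^h$ lexicographically, and let $\delta(x,y)$ be the first coordinate in which $x$ and $y$ differ. Colour $x<y<y'$ red if $\delta(x,y)<\delta(y,y')$ and blue if $\delta(x,y)>\delta(y,y')$. If both values equal $i$, use the colour of $\{x_i,y_i,y'_i\}$. Then $X^h$ has no monochromatic set of size $hm$.
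\end{Lemma}

\begin{proof}
Let $x^1<\dots<x^t$ be monochromatic. The sequence $\delta(x^j,x^{j+1})$ is monotone, so it consists of at most $h$ constant runs. A run of length $e$ with value $i$ involves $e+1$ vertices, any two of which first differ in coordinate $i$. Their $i$th coordinates form a monochromatic subset of $X$, so $e\leq m-2$. Hence $t\leq h(m-2)+1<hm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triples}]
Let $r=3$. By Theorem \ref{thm:box}, $P$ has no monochromatic set of size $3K$. Apply Lemma \ref{lem:product} with $h=\lceil\log k\rceil$, where $k$ is largest subject to $3hK\leq s$. Then $k=\Theta(s/\log s)$. We obtain a colouring on $N=|P|^h$ vertices with no monochromatic set of size $s$, and
\[
\log N=\Theta(k^2\log k)=\Theta(s^2/\log s).
\]
By \eqref{eq:time}, it is constructed in time $N^{O(1)}$.
\end{proof}

\begin{Remark}\label{rem:list}
We record three observations.
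\begin{enumerate}
\item The standard derandomization colours the triples of a set of size $2^{\Theta(k^2)}$, with no monochromatic $k$-set, in time $2^{O(k^3)}$. Lemma \ref{lem:product} with $h=k$ then gives the bound $2^{cs^{3/2}}$ mentioned in the introduction.
\item The stepping-up lemma turns a colouring of the triples of $[n]$ with no monochromatic $s$-set into a colouring of the quadruples of $\{0,1\}^n$ with no monochromatic $2s$-set. Each new colour is computed from three first differences and at most one old colour. So Theorem \ref{thm:triples} gives \textup{strongly} explicit colourings showing $R_4(s)\geq 2^{2^{cs^2/\log s}}$.
\item In the language of extractors, $\chi$ is a disperser for $r$ independent sources on $n=\lfloor\log|P|\rfloor$ bits with min-entropy $\frac{\log n}{r-1}+O(1)$. For $r\geq4$ it is computable in time $2^{O(n)}$.
\end{enumerate}
\end{Remark}

\section{The tables}\label{sec:tables}

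All three maps come from the method of conditional expectations. Consider a table of bits. A \textit{pattern of length $\ell$} prescribes the values of $\ell$ of the bits, and its \textit{weight} is $2^{-\ell}$.

\begin{Lemma}[Erd\H{o}s--Selfridge \cite{ES}]\label{lem:ES}
Given a list of patterns of total weight less than $1$, one can find a table that matches none of them, in time polynomial in the sizes of the table and the list.
\end{Lemma}

\begin{proof}
Fill in the bits one at a time. Give a pattern the weight $0$ once it has been contradicted, and otherwise the weight $2^{-j}$, where $j$ of its bits are still empty. The current total is the average of the totals after the two possible next choices. So we can keep the total below $1$. A pattern matched by the final table would have weight $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tables}]
(i) Fix $u$ with $1\leq u\leq K$. A set $S$ as in the statement is described by $u$ vectors of $\Sigma$ and $C_0u$ linear combinations of them. As $C_0u\leq\sigma$, there are at most
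\[
p^{\sigma u}p^{C_0u^2}\leq 2^{2\mu u}
\]
such sets. There are $2^w\leq2^{\mu u}$ choices for a constant value on $S$. Each choice is a pattern of length $C_0uw\geq4\mu u$, since $w\geq\mu/(3\gamma)$. The total weight is at most $\sum_{u\geq1}2^{-\mu u}<1$.

(ii) For all $X,Y\subseteq\Sigma$ with $|X|=k$ and $|Y|=2k$, forbid every assignment on $X\times Y$ in which each $\xi\in X$ sees at most $k$ values. There are at most $2^{3k\mu}(2^{bk}k^{2k})^k$ such patterns, each of length $2bk^2$. Since $b\geq4\mu/k$, their total weight is at most
\[
2^{3k\mu+2k^2\log k-bk^2}\leq2^{2k^2\log k-k\mu}<1.
\]

(iii) Forbid both constant assignments on each box of side $k$. By \eqref{eq:par}, the total weight is at most
\[
2^{1+(r-1)k\nu-k^{r-1}}\leq 2^{1-k^{r-1}/r}<1.
\]

The tables and lists in (i) and (ii) can be generated in time $2^{O(k\mu)}=2^{O(k^2\log k)}$, and those in (iii) in time $2^{O(k^{r-1})}$. Now apply Lemma \ref{lem:ES}.
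\end{proof}

\section{The vertex set}\label{sec:vertex}

In this section we show that any $K$ vertices span a space of dimension $\Omega(K)$. We begin with the subspace design property of the maps $\pi_a$, and include its short proof.

\begin{Lemma}[Guruswami--Kopparty \cite{GK}]\label{lem:design}
Let $W$ be a subspace of $V$ of dimension $u\leq K$. Then
\[
\frac1L\sum_{a\in[L]}\dim(W\cap\ker\pi_a)\leq\frac{2u}{\gamma}.
\]
\end{Lemma}

\begin{proof}
We may assume that $u\geq1$. Choose a basis $f_1,\dots,f_u$ of monic polynomials with degrees $d_1<\dots<d_u$, and let
\[
\Delta=\det\big(f_j^{(i-1)}\big)_{1\leq i,j\leq u}
\]
be its Wronskian. The coefficient of $z^{\sum_j d_j-\binom u2}$ in $\Delta$ is $\prod_{i<j}(d_j-d_i)$. This is nonzero in $\Ff_p$, because $d_u<D\sigma\leq p$. So $\Delta\neq0$, and $\deg\Delta\leq uD\sigma$. A change of basis multiplies $\Delta$ by a nonzero constant.

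Put $e_a=\dim(W\cap\ker\pi_a)$. In a basis that extends a basis of $W\cap\ker\pi_a$, there are $e_a$ columns divisible by $(z-a)^{\sigma-u+1}$. As $u\leq\sigma/2$, the polynomial $\Delta$ vanishes at $a$ to order at least $e_a\sigma/2$. Hence $\sum_ae_a\leq2uD=2uL/\gamma$.
\end{proof}

Let $S\subseteq P$ with $1\leq|S|\leq K$. As $0\notin P$, we have $1\leq\rk(S)\leq K$. We will use two bounds on the projections of $S$. First, $\psi$ is constant on $\pi_a(P)$, so Proposition \ref{prop:tables}(i) gives
\begin{equation}\label{eq:upper}
|\pi_a(S)|<C_0\,\rk(S)\qquad\text{for every }a\in[L].
\end{equation}
Second, apply Lemma \ref{lem:design} to the span of $S$ and use Markov's inequality. Since $|\pi_a(S)|\geq\rk(\pi_a(S))$, this gives
\begin{equation}\label{eq:lower}
|\pi_a(S)|>\tfrac12\rk(S)\qquad\text{for all but at most }4L/\gamma\text{ values }a\in[L].
\end{equation}

\begin{Lemma}\label{lem:small}
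If $S\subseteq P$ with $1\leq|S|\leq K$ has rank $v$, then $|S|\leq C_0^v\,v!$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:design}, there is an $a$ such that $\ker\pi_a$ meets the span of $S$ in dimension at most $2v/\gamma$. If $v=1$, then $\pi_a$ is injective on $S$, and \eqref{eq:upper} gives $|S|<C_0$. If $v\geq2$, then every fibre of $\pi_a$ on $S$ has rank at most $1+2v/\gamma<v$. By \eqref{eq:upper} there are fewer than $C_0v$ fibres, and the claim follows by induction.
\end{proof}

We only need Lemma \ref{lem:small} for bounded $v$. Looking at three projections together improves it to a linear bound.

\begin{Proposition}\label{prop:evasive}
Every $A\subseteq P$ with $|A|\leq K$ satisfies $|A|\leq C_1\,\rk(A)$.
\end{Proposition}

\begin{proof}
Among the nonempty subsets of $P$ of size at most $K$, choose $A$ with $|A|/\rk(A)$ maximal. Let $W$ be its span, and put $u=\dim W$ and $H_a=W\cap\ker\pi_a$. Suppose for a contradiction that $|A|>C_1u=2gC_0u$.

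By Lemma \ref{lem:design}, we can fix $a$ with $\dim H_a\leq2u/\gamma$. Call a fibre of $\pi_a$ on $A$ \textit{large} if it has more than $g$ elements, and let $A'$ be the union of the large fibres. By \eqref{eq:upper}, the other fibres together contain at most $gC_0u<|A|/2$ elements. So $|A'|\geq|A|/2$, and the choice of $A$ gives
\begin{equation}\label{eq:half}
\rk(A')\geq u/2 .
\end{equation}

Choose $a',a''\in[L]$ independently and uniformly at random. Call a large fibre $S$ \textit{split} if $|\pi_{a'}(S)|>M$ or $|\pi_{a''}(S)|>M$. By Lemma \ref{lem:small} and the definition of $g$, every large fibre has rank greater than $2M$. By \eqref{eq:lower}, it is therefore unsplit with probability at most $16/\gamma^2$. Let $T$ be the number of unsplit large fibres. There are fewer than $C_0u$ fibres, so
\[
\mathbb E\big[T+\dim H_{a'}+\dim H_{a''}\big]\leq\frac{16C_0u}{\gamma^2}+\frac{4u}{\gamma}=\frac{196u}{\gamma}.
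\]
Fix $a',a''$ for which the quantity in brackets is at most $196u/\gamma$, and put $H=H_a+H_{a'}+H_{a''}$. Then $T+\dim H\leq198u/\gamma$.

We count the cosets of $H$ that meet $A'$. Each of them contains a whole large fibre, because $H_a\subseteq H$. At most $T$ of them contain no split fibre. On the intersection of $A$ with any of the others, $\pi_{a'}$ or $\pi_{a''}$ takes more than $M$ values. Two elements of $A$ with the same image under $\pi_{a'}$ differ by an element of $H_{a'}$, so they lie in the same coset of $H$. The same holds for $\pi_{a''}$. By \eqref{eq:upper}, the number of cosets that contain a split fibre is thus at most
\[
\frac{|\pi_{a'}(A)|+|\pi_{a''}(A)|}{M}\leq\frac{2C_0u}{M}=\frac u5 .
\]
The set $A'$ lies in the span of $H$ and one vector from each coset that it meets. Hence
\[
\rk(A')\leq\dim H+T+\frac u5\leq\frac{198u}{\gamma}+\frac u5<\frac u2,
\]
which contradicts \eqref{eq:half}.
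\end{proof}

\section{Monochromatic boxes}\label{sec:boxes}

We can now prove the statement used in Section \ref{sec:construction}.

\begin{Theorem}\label{thm:box}
Let $A_1,\dots,A_r\subseteq P$ have size $K$. Then $\chi$ takes both values on $A_1\times\dots\times A_r$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:evasive}, each $A_i$ has rank at least $K/C_1=2rk$. Since $4r/\gamma<1$, it follows from \eqref{eq:lower} that some $a\in[L]$ satisfies
\[
|\pi_a(A_i)|>rk\qquad\text{for all }i\in[r].
\]
For $2\leq i\leq r$, choose $Y_i\subseteq\pi_a(A_i)$ of size $2k$. By Proposition \ref{prop:tables}(ii), fewer than $(r-1)k$ elements $\xi\in\Sigma$ satisfy $|F(\xi,Y_i)|\leq k$ for some $i$. So there is $x_1\in A_1$ with
\[
|F(\pi_a(x_1),Y_i)|>k\qquad\text{for }2\leq i\leq r.
\]
The string $\kappa(x_1,y)$ contains $F(\pi_a(x_1),\pi_a(y))$ as its $a$th block. Hence each set $Z_i=\{\kappa(x_1,y):y\in A_i\}$ has more than $k$ elements. The values of $\chi$ on $\{x_1\}\times A_2\times\dots\times A_r$ are exactly the values of $G$ on $Z_2\times\dots\times Z_r$. By Proposition \ref{prop:tables}(iii), both values occur.
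\end{proof}

\section{Conclusion}

For partite Ramsey numbers in uniformity at least four, explicit colourings are now as good as any colourings, up to the constant in the exponent. For triples, one factor $\log s$ separates Theorem \ref{thm:triples} from the random bound. It comes from the time $2^{O(k^2\log k)}$ spent on $\psi$ and $F$. Finding such maps in time $2^{O(k^2)}$ would give explicit bounds $2^{cs^2}$ for both $R_3(s)$ and $B_3(s)$.

The method needs two vertices to remain after the key has been fixed. For $r=2$, the map $G$ would depend on a single string, and so it would be constant on at least half of its domain. Erd\H{o}s' problem for graphs therefore needs a further idea, as does the question of Alon and Pudl\'ak \cite{AP} on explicit off-diagonal bounds of the form $t^{\Omega(s)}$. A question that may be more accessible is whether, for some fixed $r$, a strongly explicit or direct construction gives $B_r(s)\geq2^{cs}$.

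\begin{thebibliography}{99}

\bibitem{Abbott} H.~L. Abbott, Lower bounds for some Ramsey numbers, \textit{Discrete Math.} 2 (1972), 289--293.

\bibitem{AP} N. Alon and P. Pudl\'ak, Constructive lower bounds for off-diagonal Ramsey numbers, \textit{Israel J. Math.} 122 (2001), 243--251.

\bibitem{BKSSW} B. Barak, G. Kindler, R. Shaltiel, B. Sudakov and A. Wigderson, Simulating independence: new constructions of condensers, Ramsey graphs, dispersers, and extractors, \textit{J. ACM} 57 (2010), Article 20.

\bibitem{BCCGGPZ} J. Brakensiek, Y. Chen, M. Cheraghchi, R. Goyal, V. Guruswami, A. Putterman and Z. Zhang, Explicit subspace evasive sets via subspace designs, arXiv:2611.14909, 2026.

\bibitem{CG} F. Chung and R. Graham, \textit{Erd\H{o}s on Graphs: His Legacy of Unsolved Problems}, A K Peters, 1998.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Hypergraph Ramsey numbers, \textit{J. Amer. Math. Soc.} 23 (2010), 247--266.

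\bibitem{DL} Z. Dvir and S. Lovett, Subspace evasive sets, \textit{Proc. 44th STOC} (2012), 351--358.

\bibitem{Erdos47} P. Erd\H{o}s, Some remarks on the theory of graphs, \textit{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{Erdos64} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \textit{Israel J. Math.} 2 (1964), 183--190.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal and R. Rado, Partition relations for cardinal numbers, \textit{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{ES} P. Erd\H{o}s and J.~L. Selfridge, On a combinatorial game, \textit{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{FW} P. Frankl and R.~M. Wilson, Intersection theorems with geometric consequences, \textit{Combinatorica} 1 (1981), 357--368.

\bibitem{GRS} R.~L. Graham, B.~L. Rothschild and J.~H. Spencer, \textit{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{GK} V. Guruswami and S. Kopparty, Explicit subspace designs, \textit{Combinatorica} 36 (2016), 161--185.

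\bibitem{IM} F. Ihringer and S. Mattheus, An improved algebraic construction for Ramsey numbers, arXiv:2608.21769, 2026.

\bibitem{Li} X. Li, Two source extractors for asymptotically optimal entropy, and (many) more, \textit{Proc. 64th FOCS} (2023), 1271--1281.

\bibitem{Morris} R. Morris, Some recent results in Ramsey theory, arXiv:2601.05221, 2026.

\bibitem{PR} P. Pudl\'ak and V. R\"odl, Pseudorandom sets and explicit constructions of Ramsey graphs, in \textit{Complexity of Computations and Proofs}, Quad. Mat. 13 (2004), 327--346.

\bibitem{Verbeken} B. Verbeken, Polynomial families of incident flags and explicit off-diagonal Ramsey graphs, arXiv:2610.06081, 2026.

\end{thebibliography}

\end{document}
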